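\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the universal order book of a Boltzmann type market}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the market of $N$ Brownian buyers and vendors that underlies the Boltzmann type price formation model of Burger, Caffarelli, Markowich and Wolfram. Its macroscopic description, the Lasry--Lions free boundary problem, contains neither a bid-ask spread nor individual trades. We identify the limit of both. If the trading frequency is at least of order $N^{3/2}$, or infinite, then the order book seen from the best bid, on the scale of single orders and single trades, approaches a stationary mixing process in total variation and at a polynomial rate. This process depends on the data through one number only. In particular the spread, multiplied by the square root of the trading rate, has a universal limit law, and all its moments converge. The traded volume of the limit has asymptotically half the Poisson variance.\\
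{\bf Keywords: price formation, free boundary, bid-ask spread, annihilating Brownian motions, universality}
\end{abstract}

\section{A Brownian market for price formation}

\noindent A trading screen displays a best bid, a best ask and a list of recent trades. A central aim of market microstructure theory is to deduce the statistics of these quantities from the behaviour of the traders, and to decide which of their features are common to all markets.

\noindent Lasry and Lions \cite{LL} described a large market by densities $f$ and $g$ of buyers and vendors, which diffuse on the two sides of a price $p(t)$:
\begin{equation}\label{e:LL}
\begin{aligned}
f_t&=f_{xx}+\lambda(t)\delta(x-p(t)+a)\ \text{ for }x<p(t),& f&=0\ \text{ for }x\ge p(t),\\
g_t&=g_{xx}+\lambda(t)\delta(x-p(t)-a)\ \text{ for }x>p(t),& g&=0\ \text{ for }x\le p(t).
\end{aligned}
\end{equation}
Here $a$ is the transaction cost, $\lambda(t)=-f_x(p(t),t)=g_x(p(t),t)$, and the diffusion constant is normalised to one. In search of a microscopic origin of \eqref{e:LL}, Burger, Caffarelli, Markowich and Wolfram \cite{BCMW} considered Brownian agents whose trades are collisions of frequency $k$. They passed formally to the system
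\begin{equation}\label{e:B}
f_t=f_{xx}-kfg+k(fg)(x+a,t),\qquad g_t=g_{xx}-kfg+k(fg)(x-a,t),
\end{equation}
and proved that it converges to \eqref{e:LL} as $k\to\infty$. Further asymptotics are studied in \cite{BCMW2}, and a randomly perturbed version of \eqref{e:LL} in \cite{MTW}. Equations for densities do not, however, describe the trading screen. The quotes and the trades are made by the few agents closest to the price, and no law of large numbers applies to them.

\noindent In this paper we find the limit of the agent model on that scale. There are of order $N$ traders, and a buyer at $X$ trades with a vendor at $Y$ at rate $(k/N)\delta(X-Y)$. Fix $t>0$. We measure prices from the best bid in units of $(N\lambda(t))^{-1/2}$, and time in units of $(N\lambda(t))^{-1}$, the mean time between two trades. Our main result, Theorem \ref{t:main}, holds for all $k\ge cN^{3/2}$, including $k=\infty$. It states that on a window of size $R$ the rescaled order book process lies within total variation distance $CRN^{-1/25}$ of a process $\Pi_\kappa$ which depends only on
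\begin{equation}\label{e:kappa}
\kappa=\frac{k}{N^{3/2}\lambda(t)^{1/2}}\in(0,\infty].
\end{equation}
The initial data, the cost $a$ and the time $t$ leave no other trace. In particular, if $k/N^{3/2}\to\infty$, then
\begin{equation}\label{e:spread}
\sqrt{N\lambda(t)}\,\big(\text{best ask}-\text{best bid}\big)\longrightarrow S
\end{equation}
in total variation and with all moments, where $S>0$ has a universal law. We also show that $\Pi_\kappa$ is stationary and mixing, and we compute its depth profile and the fluctuations of its volume (Theorem \ref{t:prop}). For $\kappa<\infty$ the bid exceeds the ask with positive probability. Thus the order $N^{3/2}$ in the condition for \eqref{e:spread} is sharp.

\noindent Statements of this kind have long been predicted. Bak, Paczuski and Shubik \cite{BPS} modelled trading by the reaction $A+B\to\emptyset$. Eliezer and Kogan \cite{EK} postulated one steady state for each trading rate and obtained the inverse square root law for the spread by a scaling argument. Cornell \cite{Co} observed in simulations that the distribution of the gap at the reaction front has a scaling form. The rigorous results on such interfaces that we know of concern larger scales. They are hydrodynamic limits \cite{BC,BQ,MM} and Gaussian fluctuation theorems for related models \cite{CF,BFH}. We know of no earlier proof that the spread has a limit law, or that the book seen from the price converges.

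\noindent The trading layer carries a current and has no known explicit stationary law. Even its position is predicted not to be tight on its own scale \cite{BHC}. We therefore construct the limit by coupling. The difference of two annihilating systems can be realised as a third one, and we show that the \emph{total} density of such a system is controlled by the heat flow of its \emph{signed} initial data. One translation makes this heat flow vanish at the price. The two order books then become identical near the price, although they still differ further away. The coupling refines the tracer constructions of \cite{BL,CRS}, and the use of opposite pairs to bound densities also goes back to \cite{BL}. The strategy of a local a priori estimate followed by a short relaxation is borrowed from random matrix theory \cite{EY}.

\noindent Section \ref{s:model} sets up the model. Section \ref{s:ann} contains the estimates for annihilating systems, and Section \ref{s:layer} localises the trading layer. The process $\Pi_\kappa$ is constructed and analysed in Section \ref{s:book}. In Section \ref{s:N} we show that it is the limit of the market.

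\section{Modelling: From trading agents to order book histories}\label{s:model}

\noindent Brownian motions have generator $\partial_{xx}$, heat kernel $G_s(x)=(4\pi s)^{-1/2}e^{-x^2/4s}$ and semigroup $P_s$. We write $B(x,r)=[x-r,x+r]$. A \emph{configuration} is a finite sum $\eta=\eta^+-\eta^-$ of unit masses, positive for buyers and negative for vendors, with no site carrying both signs. We put $|\eta|=\eta^++\eta^-$ and call $H(x)=\eta((-\infty,x])$ its \emph{height}.

In the \emph{annihilating system} of rate $\kappa\in(0,\infty]$, the particles perform independent Brownian motions, and each buyer--vendor pair $(X,Y)$ trades and disappears at rate $\kappa\delta(X-Y)$. That is, it trades when the local time $\int\delta(X-Y)\,ds$ reaches an independent exponential variable of mean $1/\kappa$, and for $\kappa=\infty$ when the two first meet.

The \emph{market} $\eta^N$ follows the same rule with rate $k/N$, but a pair that trades at $x$ is replaced by a buyer at $x-a$ and a vendor at $x+a$, with new clocks. We allow $a=\infty$, meaning that the pair leaves. Since traders are indistinguishable, we may say that at each trade the buyer jumps by $-a$ and the vendor by $a$. Brownian paths are bounded on bounded time intervals, so only finitely many trades occur in finite time. We assume:
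\begin{enumerate}[label=(\textit{\Alph*})]
\item\label{a:A} $f_I,g_I\ge0$ are bounded and compactly supported, $f_I=0$ on $(p_0,\infty)$ and $g_I=0$ on $(-\infty,p_0)$. For some finite $w\in(0,a]$, $f_I$ is continuous and positive on $[p_0-w,p_0)$, and so is $g_I$ on $(p_0,p_0+w]$.
\item\label{a:B} Initially the buyers lie in $[-C_0,p_0)$ and the vendors in $(p_0,C_0]$. The number of buyers in any interval $I$ differs from $N\int_If_I$ by at most $C_0N^{1/2}\log N$, and likewise for the vendors and $g_I$.
\end{enumerate}
Independent samples satisfy \ref{a:B} outside an event whose probability is smaller than any power of $N$.

Following Caffarelli, Markowich and Pietschmann \cite{CMP}, let
\[
\Phi(\cdot,s)=P_s\Phi_I,\qquad \Phi_I(x)=\sum_{l\ge0}\big(f_I(x+al)-g_I(x-al)\big),
\]
where only $l=0$ is kept if $a=\infty$. The price in \eqref{e:LL} is the zero of $\Phi$, and $f-g=\Phi$ within distance $a$ of it. Since $(y-p_0)\Phi_I(y)\le0$, the function $\Phi(x,s)/G_s(x-p_0)$ has negative $x$-derivative, and it runs from $+\infty$ to $-\infty$. Hence the zero $p(s)$ is unique and smooth for $s>0$, and $\lambda(s)=-\Phi_x(p(s),s)>0$. By \ref{a:A}, $p(0+)=p_0$.

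The \emph{bid} $\beta_s$ is the position of the rightmost buyer and the \emph{ask} $\alpha_s$ that of the leftmost vendor. Both are set to zero if one side is empty. The spread is $S_s=\alpha_s-\beta_s$. The volume $V_s$ is the number of trades in $(0,s]$, and minus the number in $(s,0]$ if $s<0$. We call $(\eta_s,\alpha_s,\beta_s,V_s)_{s\in\R}$ a \emph{history}. Here $\eta_s$ need only be locally finite, and a system is frozen before it starts. The shift $\theta_t$ moves the point $(t,\beta_t)$ to the origin and restarts the count $V$.

Let $\F_R$ be generated by $\alpha_s,\beta_s,V_s$ and the restriction of $\eta_s$ to $(-R,R)$, for $|s|<R^2$. Let $\TV_R$ be the total variation distance on $\F_R$. Histories are determined by their values at rational times, so these restrictions range over standard Borel spaces. By Kolmogorov's extension theorem, a sequence of laws that is Cauchy for every $\TV_R$ has a limit.

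Given a large parameter $\ell$ (or $N$), an event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(\ell^{-D})$ for every $D$. As in \cite{EY}, we write $X\prec Y$ or $X=O_\prec(Y)$ if $|X|\le\ell^\eps Y$ w.o.p.\ for every $\eps>0$. A continuous martingale increment with bracket $\prec Y^2$ is $\prec Y$. A sum of independent Bernoulli variables with mean $\prec Y$, where $Y\ge1$, is $\prec Y$. Our systems contain polynomially many particles. Bounds at a fixed time and position therefore extend to all times and positions at once, by a union bound over a polynomially fine grid and the Brownian modulus of continuity. We use this without further comment.

\section{The annihilating system}\label{s:ann}

\noindent A trade removes opposite charges at the same point. So for bounded $\varphi$ and $\tau>0$, It\^o's formula shows that
\begin{equation}\label{e:mart}
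\eta_u(P_{\tau-u}\varphi),\ u<\tau,\ \text{ is a continuous martingale with bracket }\ 2\int|\eta_u|\big((\partial_xP_{\tau-u}\varphi)^2\big)\,du .
\end{equation}
Let $\rho_t$ be the density of $\E|\eta_t|$. The system is dominated by free particles, so $\rho_t\le P_t|\eta_0|$. With $\omega_r(x)=r^{-1}e^{-2|x|/r}$ we have $G_{r^2}+r|G_{r^2}'|\le C\omega_r$ and
\begin{equation}\label{e:dG}
|G_v(y)-G_v(y-x)|\le C\min\big(1,|x|/\sqrt v\big)\big(\omega_{\sqrt v}(y)+\omega_{\sqrt v}(y-x)\big).
\end{equation}
All constants in this section are absolute.

\subsection{Superposition}

\begin{lemma}\label{l:sup}
If $\eta_0=\eta^1_0+\eta^2_0$, then the three annihilating systems of rate $\kappa$ can be coupled so that $\eta_t=\eta_t^1+\eta_t^2$ for all $t$. Wherever $\eta^2$ has no particle, $\eta$ and $\eta^1$ have the same particles. In particular $\E|\eta_t|$ and $\E\eta_t^+$ are subadditive functions of $\eta_0$.
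\end{lemma}

\begin{proof}
Consider independent Brownian carriers, each labelled by a permutation $u=(u_1,u_2,u_3)$ of $(1,-1,0)$. The entries are the charges that the carrier contributes to $\eta^1$, $\eta^2$ and $-\eta$. Start with one carrier $\pm(1,0,-1)$ for each particle of $\eta_0^1$ and one carrier $\pm(0,1,-1)$ for each particle of $\eta_0^2$. Merge opposite particles at a common site into carriers $\pm(1,-1,0)$.

Two carriers $u,v$ react, at rate $\kappa\delta$, if $u_iv_i=-1$ for some $i$. They are then replaced by one carrier $u+v$ at the same place, or by none if $u+v=0$. For such a pair, $u+v$ is zero or again a label, and no coordinate has $u_jv_j=1$. In each coordinate, therefore, opposite charges annihilate at rate $\kappa\delta$, while any other reaction at most hands a charge to a new carrier. By L\'evy's characterisation the charges in one coordinate follow independent Brownian motions. Thus each coordinate is an annihilating system, and the three sum to zero.
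\end{proof}

\subsection{A priori estimates}

\begin{lemma}\label{l:dip}
Let $t=r^2$. For a dipole $\eta_0=\pm(\delta_x-\delta_y)$ with $x<y$,
\begin{equation}\label{e:dip}
\rho_t(z)\le\frac Cr\int_x^y\omega_r(z-u)\,du+\frac C{\kappa r}\,\omega_r(z-x).
\end{equation}
For any configuration $\eta_0$ and any integer $j$,
\begin{equation}\label{e:cake}
\rho_t\le\frac Cr\,\omega_r*|H_0-j|+\frac C{\kappa r}\,\omega_r*|\eta_0|.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Gamma(u)=\int_u^\infty G_t$. On the event that the two particles have not met, the reflection principle gives the left one the density
\[
G_t(z-x)\Gamma(z-y)-G_t(z-y)\Gamma(z-x)\le\int_x^y\big(|G_t'|+Cr^{-1}G_t\big)(z-u)\,du .
\]
The right one is symmetric. On the event that they have met, L\'evy's formula for Brownian motion and its local time bounds the joint density of their difference $b$ and their local time $l$ by $Cr^{-2}\exp(-(|b|+y-x)^2/16r^2)$. The pair survives with probability $e^{-\kappa l}$, whose integral is $1/\kappa$, and its midpoint is an independent Gaussian variable. This gives the second term of \eqref{e:dip}.

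Next write $H_0-j=\sum_{i\ge1}(\mathbf 1_{\{H_0\ge j+i\}}-\mathbf 1_{\{H_0\le j-i\}})$ and split the level sets into intervals. This decomposes $\eta_0$, without cancellation, into dipoles for the bounded intervals and single particles for the half-lines. A single particle satisfies the first bound in \eqref{e:dip} with the integral taken over its half-line. Summing by Lemma \ref{l:sup} gives \eqref{e:cake}.
\end{proof}

\noindent The next estimate is the core of the paper. For heights of size $A$, \eqref{e:cake} gives a density of order $A/\sqrt t$. Near a zero of the linear heat flow, $A$ can be replaced by roughly $\sqrt A$.

\begin{prop}\label{p:dens}
Let $A\ge16$ and $|H_0|\le A$. If $\kappa<\infty$, assume also that no interval of length $1/\kappa$ contains more than $A$ particles. Then for all $t>0$
\[
\rho_t(z)\le C\Big(|P_t\eta_0(z)|+\sqrt{A/t}\,\log A+\frac A{\kappa t}\Big).
\]
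\end{prop}

\begin{proof}
First, $\rho_t\le CA/\sqrt t$. This follows from \eqref{e:cake} if $\sqrt t\ge1/\kappa$, and from $\rho_t\le P_t|\eta_0|$ otherwise. With a constant $L\ge1$ to be chosen, let
\[
\mu(t,z)=|P_t\eta_0(z)|+\sqrt{A/t}\,\log A+\frac{LA}{\kappa t},\qquad Q=\operatorname*{ess\,sup}_{t,z}\frac{\rho_t(z)}{\mu(t,z)}<\infty .
\]
The constants below do not depend on $L$. Fix $(t,z)$, and put $\mu=\mu(t,z)$ and $r=\sqrt{t/A}+L/\kappa$. If $r>\sqrt t/2$, then $L/\kappa\ge\sqrt t/4$, and the first bound gives $\rho_t(z)\le C\mu$. Assume now that $r\le\sqrt t/2$, and note that
\[
Ar/t\le\mu,\qquad r^{-1}\log A\le\mu,\qquad t/r^2\le A .
\]
Since $|\partial_zP_t\eta_0|\le CA/t$ and $|\partial_tP_t\eta_0|\le CA/t^{3/2}$, we have
\begin{equation}\label{e:slow}
\mu(u,y)\le C\mu\Big(1+\frac{|y-z|+\sqrt{t-u}}r\Big)\qquad\text{for }t/2\le u\le t .
\end{equation}
Apply \eqref{e:cake} from time $s=t-r^2$, with $j=H_s(z)$. By \eqref{e:slow} and $\kappa r\ge L$,
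\begin{equation}\label{e:rec}
\rho_t(z)\le\frac Cr\int\omega_r(z-y)\,\E|H_s(y)-H_s(z)|\,dy+\frac{CQ\mu}L .
\end{equation}
Let $h=|y-z|$. The mean of $H_s(y)-H_s(z)$ is $\int_z^yP_s\eta_0$, which is at most $C\mu h(1+h/r)$ in modulus. Its variance is given by \eqref{e:mart}. The times $u\le t/2$ contribute at most $C\int_0^th^2t^{-3/2}Au^{-1/2}du\le C\mu^2h^2$. By \eqref{e:dG} and \eqref{e:slow} the later times contribute at most
\[
CQ\mu\int_0^t\frac{\min(1,h^2/v)}{\sqrt v}\Big(1+\frac{h+\sqrt v}r\Big)dv\le CQ\mu r\Big(1+\frac hr\Big)^2\log A\le CQ\mu^2r^2\Big(1+\frac hr\Big)^2 .
\]
Inserting these bounds in \eqref{e:rec} yields $Q\le C(1+\sqrt Q)+CQ/L$. The choice $L=2C$ bounds $Q$ by an absolute constant.
\end{proof}

\noindent For finite $\kappa$ a buyer can pass a vendor. We show that a buyer cannot get far into a region where vendors are in the majority.

\begin{lemma}\label{l:pen}
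There is a constant $C_1$ with the following property. Let $r_0>0$, $r=C_1(r_0+1/\kappa)$, $m\in\mathbb N$ and $x_0\in\R$, and start with $n$ particles. Let $E$ be the event that, at each time $jr^2$ with $0\le j<m$, one has $\eta([x,x+r_0])\le0$ for every buyer position $x\ge x_0$. Then
\[
\mathbb P\big(E,\ \text{some buyer lies to the right of }x_0+mr\text{ at time }mr^2\big)\le Cne^{-m}.
\]
\end{lemma}

\begin{proof}
Let $\chi(x)=\min(1,e^{(x-x_0-mr)/r})$ and $U_j=\eta^+_{jr^2}(\chi)$. Note that $\omega_r*\chi\le C\chi$. Suppose that the condition holds at time $jr^2$. Read buyers as opening brackets and vendors as closing brackets. This matches the buyers in $[x_0,\infty)$ with distinct vendors at distance at most $r_0$. So the configuration is a sum of such dipoles, of single vendors, and of single buyers to the left of $x_0$. By Lemma \ref{l:sup} and \eqref{e:dip}, the conditional mean of $U_{j+1}$ is at most
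\[
C\,\frac{r_0+1/\kappa}r\,U_j+Cne^{-m}\le e^{-1}U_j+Cne^{-m},
\]
provided $C_1$ is large. Iteration gives $\E[U_m;E]\le Cne^{-m}$.
\end{proof}

\section{The trading layer -- rigidity of the book}\label{s:layer}

\noindent From now on $\kappa\ge\kappa_0>0$. Fix $\gamma\in(0,\frac12]$ and $K\ge1$. Constants may depend on $\kappa_0,\gamma,K$, but not on $\kappa$. Put $\Lambda=\ell\log\ell$. A configuration is \emph{flat at scale $\ell$} if
\begin{enumerate}[label=(F\arabic*)]
\item $|H(x)-H(0)+x^2/2|\le\ell^{2-\gamma}$ for $|x|\le\Lambda$;
\item there is no buyer to the right of $\ell$ and no vendor to the left of $-\ell$;
\item there are at most $2\ell^2$ particles in $[-\ell,\ell]$, and at most $\ell^K$ in all.
\end{enumerate}
Thus the signed density is $-x$ on average, with a relative error $\ell^{-\gamma}$ at scale $\ell$.

\begin{prop}\label{p:rig}
Let $\eta_0$ be flat at scale $\ell$, and let $T=\ell^2$. There is a point $z=O(\ell^{1-\gamma})$, equal to $0$ if $\eta_0$ is odd, with the following properties. Put $d(s,x)=1+|x-z|+|s-T|^{1/2}$. Uniformly for $|s-T|\le T/2$ and $|x-z|\le\Lambda/4$,
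\begin{enumerate}[label=(\roman*)]
\item $|\eta_s|(B(x,1))\prec d(s,x)$,
\item $H_s(x)-H_s(z)+(x-z)^2/2\prec d(s,x)+\ell^{-\gamma}d(s,x)^2$.
\end{enumerate}
Moreover,
\begin{enumerate}[label=(\roman*),start=3]
\item if $\eps>0$ and $\ell^\eps\le R\le\ell/2$, then w.o.p.\ $\alpha_s,\beta_s\in B(z,R)$ for all $|s-T|\le R^2$.
\end{enumerate}
\end{prop}

\begin{proof}
W.o.p.\ no path moves by more than $\Lambda/100$ before time $2T$. Then the particles starting outside $[-\Lambda,\Lambda]$ never trade and never enter $[-0.9\Lambda,0.9\Lambda]$, so we may delete them. By (F1)--(F3), $O(\Lambda^2)$ particles remain. Let $\bar\eta(s,x)=P_s\eta_0(x)$. For $s\in[T/4,2T]$ and $|x|\le\Lambda/2$, (F1) gives
\[
\bar\eta=-x+O(\ell^{1-\gamma}),\qquad\partial_x\bar\eta=-1+O(\ell^{-\gamma}),\qquad\partial_s\bar\eta=O(\ell^{-1-\gamma}).
\]
Let $z$ be the zero of $\bar\eta(T,\cdot)$ in this range, and move the origin to $z$. Then
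\begin{equation}\label{e:mean}
\bar\eta(s,x)=-x+O\big(\ell^{-\gamma}d(s,x)\big)\qquad\text{for }s\in[T/4,2T],\ |x|\le\Lambda/3 .
\end{equation}
For $1\le\varrho\le\ell$ we say that $M(\varrho)$ holds if
\[
|\eta_s|(B(x,1))\prec\varrho+d(s,x)\qquad\text{for all }s\in[T/4,2T],\ x\in\R .
\]
Comparison with free particles gives $M(\ell)$. We assume $M(\varrho)$ and improve it in three steps.

\emph{Step 1: the height.} For $s,x$ as in the statement and $d_*=\varrho+d(s,x)$, we claim that
\begin{equation}\label{e:height}
H_s(x)-H_s(0)-\int_0^x\bar\eta(s,y)\,dy\prec d_* .
\end{equation}
Use \eqref{e:mart} with $\tau=s+1$ and $\varphi=\mathbf 1_{(-\infty,x]}-\mathbf 1_{(-\infty,0]}$. The martingale starts at $\int_0^x\bar\eta(s,y)\,dy+O(1)$. By $M(\varrho)$, its value at time $s$ is $H_s(x)-H_s(0)+O_\prec(d_*)$. Put $v=s+1-u$. At a time $u\ge T/4$, a unit interval at $y$ holds $\prec d_*+\sqrt v+|y|$ particles. By \eqref{e:dG}, these times contribute to the bracket
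\[
\prec\int_1^{2T}(d_*+\sqrt v)\,\frac{\min(1,x^2/v)}{\sqrt v}\,dv\prec d_*^2 .
\]
The earlier times contribute $O(\Lambda^2\cdot T\cdot x^2T^{-2})\prec x^2$. This proves \eqref{e:height}.

\emph{Step 2: separation of the two sides.} Let $\max(\varrho,\ell^\eps)\le q\le\ell$, $b=q^{1-\gamma/4}$ and $r_0=q^{1-\gamma/2}$. For $|s-T|\le q^2/2$ and $b/2\le x\le\Lambda/5$, \eqref{e:mean} and \eqref{e:height} give
\[
\eta_s([x,x+r_0])\le-xr_0/2+O_\prec(q+x)<0\qquad\text{w.o.p.}
\]
There is no buyer beyond $\Lambda/5$. Apply Lemma \ref{l:pen} with $x_0=b/2$ and $m=\lceil\log^2\ell\rceil$, for which $mr\ll b$ and $mr^2\ll q^2$. Together with its mirror image, it shows that w.o.p.
\begin{equation}\label{e:sep}
\beta_s\le b\quad\text{and}\quad\alpha_s\ge-b\qquad\text{for all }|s-T|\le q^2/4 .
\end{equation}

\emph{Step 3: the density.} Let $\varrho\ge\ell^\eps$ and $\varrho_1=\varrho^{1-\gamma/8}$. We prove $M(\varrho_1)$. Only points with $d(s,x)\le\varrho/4$ need attention. Let $u=s-\varrho_1^2$, so that \eqref{e:sep} applies at time $u$ with $q=\varrho$. By $M(\varrho)$, the interval $B(0,b)$ then holds $\prec\varrho b=\varrho_1^2$ particles. On either side of it all particles have the same sign. Hence, by \eqref{e:mean} and \eqref{e:height}, an interval of length $\varrho_1$ near a point $y$ with $|y|\le\Lambda/5$ holds
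\[
\prec\varrho_1\big(\varrho_1+d(u,y)\big)+\varrho\prec\varrho_1\big(\varrho_1+d(s,y)\big)
\]
particles. Let all particles move freely from time $u$ to time $s$. The number found in $B(x,1)$ is a sum of conditionally independent Bernoulli variables with mean $\prec\varrho_1+d(s,x)$. This gives $M(\varrho_1)$.

Finitely many iterations bring $\varrho$ below any given $\ell^\eps$, so $M(1)$ holds. This is (i), and Step 1 then gives (ii). Step 2 with $q=2R$ gives $\beta_s\le R$ and $\alpha_s\ge-R$. By (ii) there are also a buyer in $[-R,0]$ and a vendor in $[0,R]$, which proves (iii).
\end{proof}

\section{The limiting order book}\label{s:book}

\noindent We compare every flat system with the reference system $\xi^\ell$ started from
\[
\xi_0^\ell=\sum_{1\le n\le\ell^3}\big(\delta_{-\sqrt{2n}}-\delta_{\sqrt{2n}}\big).
\]
This configuration is odd. For large $\ell$ it is flat, with $\gamma=\frac12$ and $K=4$, at all scales in $[\ell/2,2\ell]$. Let $\Pi_\kappa^\ell$ be the law of $\theta_{\ell^2}\xi^\ell$.

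\subsection{Construction}

\begin{prop}\label{p:couple}
Let $\eta_0$ be flat at scale $\ell$, and let $\ell^{\gamma/2}\le q\le\ell^\gamma$. For every $\eps>0$ and $R\ge1$,
\[
\TV_R\big(\mathrm{Law}(\theta_{\ell^2}\eta),\Pi^q_\kappa\big)\le C_\eps Rq^{-1/2+\eps}.
\]
\end{prop}

\begin{proof}
We may assume that $q^{\eps/2}\le R\le q^{1/2}$ and that $z=0$ in Proposition \ref{p:rig}. Condition on $\eta_*=\eta_{T-q^2}$, and let $H_*$ be its height. By that proposition,
\[
H_*(x)-H_*(0)+x^2/2\prec q,\qquad|\eta_*|(B(x,1))\prec q\qquad\text{for }|x|\le2q\log q .
\]
Hence $P_{q^2}\eta_*(x)=-x+O_\prec(1)$ on $[-q,q]$, and the smallest zero $y$ of this function in $[-q,q]$ satisfies $y\prec1$.

Let $\xi_0$ be $\xi_0^q$ translated by $y$, and let $\zeta_0=\eta_*-\xi_0$. Since $\xi_0$ is odd about $y$,
\begin{equation}\label{e:zero}
P_{q^2}\zeta_0(y)=0 .
\end{equation}
Restart time at $T-q^2$, and couple $\eta=\xi+\zeta$ by Lemma \ref{l:sup}. The restriction of $\zeta_0$ to $B(y,q\log q)$ satisfies the assumptions of Proposition \ref{p:dens} with some $A\prec q$. The remaining particles are polynomially many. Up to time $q^2$, and outside an initial period that we do not use, they contribute less than any power of $q$ to the heat flow on $B(y,\frac12q\log q)$. By subadditivity the same is true of the density of $\E|\zeta|$.

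Put $t=q^2-R^2$. By \eqref{e:zero} and the derivative bounds preceding \eqref{e:slow}, $P_t\zeta_0(x)\prec(1+|x-y|)/q$ on this interval. Proposition \ref{p:dens} therefore bounds the density of $\E|\zeta_t|$ there by
\[
O_\prec\big(|x-y|\,q^{-1}+q^{-1/2}\big).
\]
A Brownian particle at $x$ reaches $B(y,4R)$ within time $2R^2$ with probability at most $Ce^{-|x-y|/R}$. So the expected number of particles of $\zeta$ that visit $B(y,4R)$ during $[q^2-R^2,q^2+R^2]$ is $\prec R^2q^{-1}+Rq^{-1/2}\le2Rq^{-1/2}$.

If there is no such visit, then $\eta$ and $\xi$ have the same particles in this window. By Proposition \ref{p:rig}(iii), w.o.p.\ the bids and asks of both systems stay in $B(y,2R)$ during this period. They then coincide. So do the volumes, because every trade takes place between the ask and the bid. The two histories, recentred at the common bid, thus agree on $\F_R$. The conditional law of the second one is $\Pi^q_\kappa$, whatever the value of $y$.
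\end{proof}

\begin{theorem}\label{t:attr}
For every $\kappa\in(0,\infty]$ there is a law $\Pi_\kappa$ on histories such that
\begin{equation}\label{e:ref}
\TV_R(\Pi^\ell_\kappa,\Pi_\kappa)\le C_\eps R\,\ell^{-1/2+\eps}.
\end{equation}
It attracts all flat configurations: if $\eta_0$ is flat at scale $\ell$, then
\[
\TV_R\big(\mathrm{Law}(\theta_{\ell^2}\eta),\Pi_\kappa\big)\le C_\eps R\,\ell^{-\gamma/2+\eps}.
\]
Both bounds hold for all $\eps>0$ and $R\ge1$, uniformly in $\kappa\ge\kappa_0$.
\end{theorem}

\begin{proof}
Applied to $\xi^\ell$, Proposition \ref{p:couple} gives $\TV_R(\Pi_\kappa^\ell,\Pi_\kappa^q)\le C_\eps Rq^{-1/2+\eps}$ for $q^2\le\ell\le q^4$. Any $\ell\ge q^2$ can be reached from $q$ by a chain $q_{i+1}\in[q_i^2,q_i^4]$, and the errors are summable. Hence $(\Pi^\ell_\kappa)_\ell$ is Cauchy and \eqref{e:ref} holds. The second bound follows from Proposition \ref{p:couple} with $q=\ell^\gamma$.
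\end{proof}

\subsection{Properties of the limit}

\begin{theorem}\label{t:prop}
Let $\kappa\in(0,\infty]$. The following statements hold under $\Pi_\kappa$.
\begin{enumerate}[label=(\roman*)]
\item The spread $S_0$ has moments of all orders, bounded uniformly in $\kappa\ge\kappa_0$. Almost surely, the number of vendors in $(0,x]$ and the number of buyers in $[-x,0]$ are both $x^2/2+O(x^{1+\eps})$ as $x\to\infty$, for every $\eps>0$.
\item The law $\Pi_\kappa$ is invariant and mixing under the shifts $\theta_s$.
\item $\E V_s=s$. As $s\to\infty$, $\operatorname{Var}V_s\sim s/2$ and $(V_s-s)/\sqrt{s/2}$ converges in law to a standard normal variable.
\item The law of $S_0$ depends continuously on $\kappa\in(0,\infty]$ in total variation. For $\kappa=\infty$ one has $S_0>0$ almost surely. For $\kappa<\infty$ one has $S_0<0$ with positive probability.
\end{enumerate}
\end{theorem}

\begin{proof}
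We repeatedly use \eqref{e:ref} with $\ell=R^j$. An event in $\F_R$ that holds w.o.p.\ under $\Pi_\kappa^{R^j}$ has $\Pi_\kappa$-probability $1-O(R^{1-j/3})$, and $j$ may be taken as large as we wish.

(i) In this way Proposition \ref{p:rig}(iii) gives, for every $D$,
\begin{equation}\label{e:tail}
\Pi_\kappa\big(|\alpha_s|,|\beta_s|\le2R\text{ for all }|s|<R^2\big)\ge1-C_DR^{-D}.
\end{equation}
This bounds the moments. In the reference system $\beta_T\prec1$. So Proposition \ref{p:rig}(ii) shows likewise that $|\eta_0((0,n])+n^2/2|\le n^{1+\eps}$ with probability $1-O(n^{-2})$, and similarly on the left. Now use the Borel--Cantelli lemma and monotonicity between integers.

(ii) For fixed $s$ and large $\ell$, $\xi_0^\ell$ is flat at scale $(\ell^2+s)^{1/2}$. By Theorem \ref{t:attr} the image of $\Pi_\kappa^\ell$ under $\theta_s$ tends to $\Pi_\kappa$. On an event where $\beta_s$ is bounded, $\theta_s$ pulls $\F_R$ back into a fixed larger window. By \eqref{e:tail}, the image therefore also tends to the image of $\Pi_\kappa$. This proves invariance.

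Let $E_0,E_1\in\F_R$, let $s$ be large, and take $\ell=s^2$. By Proposition \ref{p:rig}, $\xi^\ell_{T+R^2}$ is w.o.p.\ flat at scale $q=(s-R^2)^{1/2}$, with $\gamma=\frac12$ and $K=13$. Conditioning at that time and using Theorem \ref{t:attr} gives
\[
\Pi^\ell_\kappa(E_0\cap\theta_s^{-1}E_1)=\Pi_\kappa(E_0)\Pi_\kappa(E_1)+o(1).
\]
Outside an event of probability $o(1)$, the event on the left is determined by $\F_{4\sqrt s}$. On this window \eqref{e:ref} is $o(1)$. This proves mixing.

(iii) Take $\ell=s^j$ with $j\ge12$, and let $V$ be the number of trades of $\xi^\ell$ in $(T-s,T]$. Proposition \ref{p:rig} applies, with $z=0$, at each scale $\sqrt u$ with $T/2\le u\le T$. At these times the number of buyers is therefore $P_1H_u(0)+O_\prec(1)$. Each trade removes one buyer, so by \eqref{e:mart}
\[
V=P_1H_{T-s}(0)-P_1H_T(0)+O_\prec(1)=s+M+O_\prec(1).
\]
Here we used $P_uH_0(0)=H_0(0)-u+O(1)$. The variable $M$ is the final value of a continuous martingale with bracket
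\[
2\int_0^T|\xi^\ell_u|(\psi_u)\,du,\qquad\psi_u=\big(G_{T+1-u}-\mathbf 1_{\{u<T-s\}}G_{T-s+1-u}\big)^2 .
\]
The times $u\le T/2$ contribute $O(\ell^3\cdot T\cdot s^2T^{-3})=o(1)$.

For later times we replace $|\xi_u^\ell|$ by $|y|\,dy$. Outside $B(0,\ell^\eps)$ the measure $|\xi_u^\ell|$ equals $\pm\xi^\ell_u$, so we can integrate by parts and use Proposition \ref{p:rig}(ii). Inside this interval we use part (i) of that proposition. The error at time $u$ is
\[
\prec\sup\psi_u+\int|\psi_u'(y)|\big(1+|y|+\ell^{-1/2}y^2\big)\,dy .
\]
For $v\ge2s$ the kernel $G_v-G_{v-s}$ has width $\sqrt v$ and size $O(sv^{-3/2})$. Hence the time integral of this error is $\prec\sqrt s+\ell^{-1/2}s$.

Since $\int G_vG_{v'}|y|\,dy=\sqrt{vv'}/(\pi(v+v'))$, the bracket is w.o.p.
\[
\frac s\pi+\frac2\pi\int_0^\infty\Big(1-\frac{2\sqrt{v(v+s)}}{2v+s}\Big)dv+o(s)=\frac s\pi+\frac s\pi\Big(\frac\pi2-1\Big)+o(s)=\frac s2+o(s).
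\]
All these variables are polynomially bounded in every $L^p$. The martingale central limit theorem thus gives the normal limit for $V$, together with $\E V=s+o(\sqrt s)$ and $\operatorname{Var}V\sim s/2$. Also $V\le2s$ w.o.p.

By \eqref{e:ref} and invariance, the laws of $V$ and of $V_s$ under $\Pi_\kappa$ are within total variation distance $O(s^{1/2-j/3})$. As $j$ is arbitrary, $\Pi_\kappa(V_s>2y)\le\Pi_\kappa(V_y>2y)\le C_Dy^{-D}$ for $y\ge s$. So the normal limit and the first two moments carry over. Finally $\E V_s$ is additive in $s$ by invariance, hence equal to $s$.

(iv) Fix $\ell$, and build the systems $\xi^\ell$ for all $\kappa$ from the same paths and the same standard exponential variables. At a given $\kappa\in(0,\infty]$, the potential trading times of the finitely many pairs are almost surely continuous in $\kappa$, distinct, and different from $T$. Hence $\xi^\ell_T$ is almost surely constant near $\kappa$. Continuity now follows from the uniformity in \eqref{e:ref}.

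For $\kappa=\infty$ the two sides of $\xi^\ell$ never cross, so $S_0>0$ in the limit. For $\kappa<\infty$ a pair accumulates local time, and so crosses, in every left neighbourhood of its trading time. Thus $V_1>0$ implies $S_u<0$ for some rational $u\in(0,1)$. This implication passes to $\Pi_\kappa$, and we conclude by $\E V_1=1$ and invariance.
\end{proof}

\section{The limiting market as $N\to\infty$}\label{s:N}

\noindent We return to the market and to the original units. Let \ref{a:A} and \ref{a:B} hold, fix $t>0$ and $c>0$, and let $k\ge cN^{3/2}$. The particle version of $\Phi$ is
\[
\Phi^N_s=\sum_{\text{buyers }X}\ \sum_{l\ge0}\delta_{X(s)-al}-\sum_{\text{vendors }Y}\ \sum_{l\ge0}\delta_{Y(s)+al}.
\]

\begin{prop}\label{p:macro}
Uniformly in $s\le t+1$ and in intervals $I\subset B(p(s),w)$,
\[
|\eta_s^N|(I)\prec N|I|+N^{1/2},\qquad\Phi_s^N(I)-N\int_I\Phi(x,s)\,dx\prec N^{1/2}.
\]
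\end{prop}

\begin{proof}
For $a<\infty$, consider the points $X$ and $Y-a$. A trade at $x$ merely exchanges two of them, located at $x$ and $x-a$. As a set they therefore perform independent Brownian motions. This is the particle form of the heat equation for $f(x)+g(x+a)$ used in \cite{BCMW}. For $a=\infty$ we use domination by free particles instead. With \ref{a:B} this gives the first bound for all intervals, and shows that all positions are $\prec1$. Hence the first bound also holds for $|\Phi_s^N|$ on bounded sets.

A trade at $x$ removes $\delta_x-\delta_x$ from $\Phi^N$. So $\Phi_u^N(P_{s+1/N-u}\mathbf 1_I)$, $0\le u\le s$, is a continuous martingale. Since $\sum_lG_v(x-al)\le Cv^{-1/2}$ for bounded $v$, its bracket is $O(N\log N)$. The functions $\sum_{l\ge0}(P_v\mathbf 1_I)(x\mp al)$ are bounded and of bounded variation on $[-C_0,C_0]$ and on the supports of $f_I,g_I$, uniformly in $v$ and $I$. By \ref{a:B}, the martingale thus starts at $N\int_I\Phi(x,s+1/N)\,dx+O(N^{1/2}\log N)$. Removing the smoothing $P_{1/N}$ at both ends costs $\prec N^{1/2}$, by the first bound and the boundedness of $\Phi$.
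\end{proof}

\noindent We call the market \emph{confined} at time $s$ if no buyer lies to the right of $p(s)+w/8$ and no vendor to the left of $p(s)-w/8$. Suppose that this holds, and that during a subsequent period no Brownian path moves by more than $w/16$. Then all trades of that period occur in $B(p(s),3w/16)$. As $a\ge w$, traders who have jumped stay outside $B(p(s),3w/4)$ and do not trade again. We obtain:
\begin{enumerate}[label=(L)]
\item During this period, the market has the same trades as the annihilating system started from $\eta_s^N$ with the same paths and clocks. In $B(p(s),w/2)$ the two have the same particles, and $\Phi^N=\eta^N$.
\end{enumerate}

\begin{prop}\label{p:flat}
Let $\gamma<1/5$, $\ell=N^{5/12}$ and $t_0=t-\ell^2/(N\lambda(t))$. W.o.p.\ the market is confined at time $t_0$, and the image of $\eta^N_{t_0}$ under $x\mapsto\sqrt{N\lambda(t)}\,(x-p(t_0))$ is flat at scale $\ell$, with $K=3$.
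\end{prop}

\begin{proof}
We use Lemma \ref{l:pen} with rate $k/N$, $r_0=N^{-1/4}$ and $m=\lceil\log^2N\rceil$. Then $r=O(N^{-1/4})$. Put $h=mr^2$.

We show by induction that at the times $s=jh\le t$ the market is confined, even with $w/10$ in place of $w/8$. This is true for $j=0$. Suppose that it holds at time $s$, so that (L) applies on $[s,s+h]$. By \ref{a:A} and compactness, $\Phi\le-c_1<0$ where $w/16\le x-p\le w/2$, uniformly in time up to $t+1$. Proposition \ref{p:macro} then gives
\[
\eta^N([x,x+r_0])\le-c_1Nr_0+O_\prec(N^{1/2})<0
\]
throughout $[s,s+h]$, for every buyer position $x\ge p(s)+w/12$. By Lemma \ref{l:pen}, at time $s+h$ no buyer lies to the right of $p(s)+w/12+mr$. The vendors are treated symmetrically. Since $mr\to0$ and $p$ is uniformly continuous, the induction closes. There are fewer than $N$ steps, so w.o.p.\ the market is confined at all times up to $t$.

Near time $t$ the price is Lipschitz, and $\Phi\le-c_2(x-p)$ for $0\le x-p\le w/2$. Repeat the above step on $[t_0-h,t_0]$ for the buyers at $x\ge p(t_0)+N^{-1/5}$. The main term is now at most $-c_3N^{11/20}$, which still dominates the error. Hence at time $t_0$ no buyer lies to the right of $p(t_0)+2N^{-1/5}$, and no vendor to the left of $p(t_0)-2N^{-1/5}$. This gives (F2).

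In the new units, Taylor expansion of $\Phi$, the relation $\lambda(t_0)/\lambda(t)=1+O(\ell^2/N)$ and Proposition \ref{p:macro} give, for $|x|\le\Lambda$,
\[
H(x)-H(0)+x^2/2\prec\Lambda^3N^{-1/2}+\Lambda^2\ell^2N^{-1}+N^{1/2}\prec\ell^{9/5}.
\]
This is (F1). Finally, $B(p(t_0),2N^{-1/5})$ holds $\prec N^{4/5}\ll\ell^2$ traders, and on each side of it all traders have one sign. So (F3) follows from (F1).
\end{proof}

\noindent We can now prove the main result.

\begin{theorem}\label{t:main}
Let \ref{a:A} and \ref{a:B} hold, and fix $a\in(0,\infty]$, $t>0$ and $c>0$. Let $cN^{3/2}\le k\le\infty$, and define $\kappa$ by \eqref{e:kappa}. Let $\mathcal P^N$ be the law of the history $\theta_t\eta^N$, with prices multiplied by $\sqrt{N\lambda(t)}$ and times by $N\lambda(t)$. Then for all $R\ge1$ and $j\in\mathbb N$
\[
\TV_R(\mathcal P^N,\Pi_\kappa)\le CRN^{-1/25},\qquad
\Big|\E\big(\sqrt{N\lambda(t)}\,S^N_t\big)^j-\int S_0^j\,d\Pi_\kappa\Big|\le C_jN^{-1/25},
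\]
where $S_t^N$ is the spread of the market. The constants do not depend on $N$, $k$ or $R$. Moreover, the bid and the ask at time $t$ converge to $p(t)$ in probability.
\end{theorem}

\begin{proof}
We may assume $R\le N^{1/25}$. The change of units turns the rate $k/N$ into $\kappa$, and the time $t-t_0$ into $\ell^2$. By Proposition \ref{p:flat} and (L), from time $t_0$ until the end of the window the market agrees w.o.p., near the price, with an annihilating system started from a flat configuration. By Proposition \ref{p:rig}(iii), the bid and ask of that system lie in the region of agreement, so they are also those of the market. In the original units they are within $O(\ell N^{-1/2})$ of $p(t_0)$, which proves the last claim.

Theorem \ref{t:attr} now bounds $\TV_R(\mathcal P^N,\Pi_\kappa)$ by $C_\eps RN^{-5\gamma/24+\eps}$. We take $\gamma$ close to $1/5$ and use $1/24>1/25$.

For the moments, the rescaled spread is at most $N^\eps$ in modulus w.o.p., under $\mathcal P^N$ by Proposition \ref{p:rig}(iii) and under $\Pi_\kappa$ by \eqref{e:tail}. Its moments are polynomially bounded, by the representation through free particles in the proof of Proposition \ref{p:macro}. The difference of the $j$-th moments is therefore at most $2N^{j\eps}\,\TV_1(\mathcal P^N,\Pi_\kappa)+O(N^{-1})$, and we choose $\eps$ small.
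\end{proof}

\noindent Together with Theorem \ref{t:prop}(i) and (iv), this shows that the rescaled spread converges, in total variation and with all moments, whenever $k/N^{3/2}$ has a limit in $(0,\infty]$. The limit $\infty$ gives \eqref{e:spread}.

\begin{rem}
For $a=\infty$, Theorem \ref{t:main} is a statement about the reaction $A+B\to\emptyset$ with separated reagents. Multiply lengths by $N$, so that the densities are of order one and the time is $\tau=N^2t$. The unit $N^{-1/2}$ becomes a multiple of $\tau^{1/4}$. Thus for Brownian particles the gap at the front has a limit law on the scale $\tau^{1/4}$, and all its moments obey this one scale, as the simulations in \cite{Co} suggest.
\end{rem}

\begin{rem}
We have no closed formula for the law of the spread, and we do not expect the exponent $1/25$ to be optimal. Lemma \ref{l:sup} requires buyers and vendors to have the same diffusion constant, as they do in \cite{LL,BCMW}. The range $k\ll N^{3/2}$ is not treated here. There we expect the trading layer to contain many agents and to be described by \eqref{e:B} itself.
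\end{rem}

\begin{thebibliography}{99}
\bibitem{BPS} P. Bak, M. Paczuski and M. Shubik, Price variations in a stock market with many agents, \emph{Physica A} 246 (1997), 430--453.
\bibitem{BHC} G. T. Barkema, M. J. Howard and J. L. Cardy, The reaction-diffusion front for $A+B\to\emptyset$ in one dimension, \emph{Phys. Rev. E} 53 (1996), R2017.
\bibitem{BFH} T. Blore, D. G. M. Flynn and B. Hambly, Particle systems and the supercooled Stefan problem: long time behaviour and fluctuations, arXiv:2611.17200.
\bibitem{BC} A. Bovier and J. \v Cern\'y, Hydrodynamic limit for the $A+B\to\emptyset$ model, \emph{Markov Process. Related Fields} 13 (2007).
\bibitem{BL} M. Bramson and J. L. Lebowitz, Asymptotic behavior of densities for two-particle annihilating random walks, \emph{J. Stat. Phys.} 62 (1991), 297--372.
\bibitem{BQ} K. Burdzy and J. Quastel, An annihilating-branching particle model for the heat equation with average temperature zero, \emph{Ann. Probab.} 34 (2006), 2382--2405.
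\bibitem{BCMW} M. Burger, L. Caffarelli, P. Markowich and M.-T. Wolfram, On a Boltzmann type price formation model, arXiv:1302.5650.
\bibitem{BCMW2} M. Burger, L. Caffarelli, P. Markowich and M.-T. Wolfram, On the asymptotic behavior of a Boltzmann-type price formation model, arXiv:1312.1304.
\bibitem{CRS} M. Cabezas, L. T. Rolla and V. Sidoravicius, Recurrence and density decay for diffusion-limited annihilating systems, \emph{Probab. Theory Related Fields} 170 (2018), 587--615.
\bibitem{CMP} L. Caffarelli, P. Markowich and J.-F. Pietschmann, On a price formation free boundary model by Lasry \& Lions, arXiv:1105.1121.
\bibitem{CF} Z.-Q. Chen and W.-T. Fan, Fluctuation limit for interacting diffusions with partial annihilations through membranes, arXiv:1410.5905.
\bibitem{Co} S. J. Cornell, Refined simulations of the reaction front for diffusion-limited two-species annihilation in one dimension, \emph{Phys. Rev. E} 51 (1995), 4055--4064.
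\bibitem{EK} D. Eliezer and I. I. Kogan, Scaling laws for the market microstructure of the interdealer broker markets, arXiv:cond-mat/9808240.
\bibitem{EY} L. Erd\H os and H.-T. Yau, \emph{A Dynamical Approach to Random Matrix Theory}, Courant Lecture Notes 28, American Mathematical Society, 2017.
\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.
\bibitem{MM} V. A. Malyshev and A. D. Manita, Dynamics of phase boundary with particle annihilation, arXiv:1204.3163.
\bibitem{MTW} P. Markowich, J. Teichmann and M.-T. Wolfram, Parabolic free boundary price formation models under market size fluctuations, arXiv:1603.04786.
\end{thebibliography}

\end{document}
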